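\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mosco convergence and conductances]{Mosco convergence of gradient forms\\ is convergence of conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let probability measures $\mu_N$ converge weakly to $\mu$ on a state space of finite or infinite dimension. We give necessary and sufficient conditions for the Mosco convergence of the gradient forms $\int|\nabla u|^2\de\mu_N$. If the limit form is closable, the forms converge exactly when the effective conductances of condensers do. With capacities in place of conductances, the equivalence holds for every limit. Nothing is assumed about densities, convexity or form domains. For superposed one-dimensional forms the criterion is explicit: the averaged harmonic means of the conditional densities have to converge. This replaces the sufficient conditions of M.~Grothaus and S.~Wittmann \cite{GW1} by sharp ones. For Gaussian limits it is enough to test slabs. As an application we determine which interaction potentials, convex or not, lead to the Ornstein--Uhlenbeck limit in interface models with independent increments or independent Laplacians. A bounded Borel external potential may be added.
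\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gradient forms with varying reference measure}

Let $\mu_N$ be probability measures on a state space $E$ which converge weakly to $\mu$. Each of them carries a gradient form
\[
\E^N(u)=\int_E|\nabla u|^2\de\mu_N ,
\]
whose diffusion is the Langevin dynamics with equilibrium $\mu_N$. The asymptotics of these dynamics are governed by convergence in the sense of Mosco \cite{Mos}, extended to varying $L^2$-spaces by Kuwae and Shioya \cite{KS}. It is equivalent to strong convergence of the semigroups and yields convergence of the finite-dimensional distributions of the stationary processes. It does not follow from weak convergence. A thin barrier may leave no trace in $\mu$ and still hold up the process.

Several sufficient conditions are known. Ambrosio, Savar\'e and Zambotti \cite{ASZ} treat log-concave measures. Kolesnikov \cite{K1,K2} uses the convergence of reciprocal densities or of logarithmic derivatives, and Pugachev \cite{Pug} starts from local convergence in variation. The main theorem of Grothaus and Wittmann, \cite[Theorem 3.11]{GW1}, concerns the gradient in the second variable of $E=S\times\R^d$. Besides Hamza's closability condition for all the measures, it requires
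\begin{itemize}
\item strong convergence of the conditional expectations given $s\in S$,
\item a uniform modulus of continuity in the mean for the conditional densities,
\item a uniform pointwise bound for their local averages by the densities themselves,
\item an identity of form domains.
\end{itemize}
The passage to infinite dimension in \cite[Theorem 4.2]{GW1} needs in addition that the weak and the strong Sobolev space of $\mu$ agree. This hypothesis persists in recent work; see the review in \cite{Tol} and the discussion in \cite{GOS}.

We show that the exact condition is an electrical one. Regard $\mu_N$ as a conductivity, ground the set $\{\phi\le a\}$ and put $\{\phi\ge b\}$ at unit voltage. The effective conductance of this condenser is upper semicontinuous under weak convergence. Mosco convergence holds if and only if no conductance is lost in the limit. On $S\times\R$, with marginals $\nu_N$ and conditional densities $\rho_N$, this means precisely that
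\begin{equation}\label{eq:harm}
\int_S\Big(\int_a^b\frac{\mathrm dx}{\rho_N(s,x)}\Big)^{-1}\nu_N(\mathrm ds)\ \longrightarrow\
\int_S\Big(\int_a^b\frac{\mathrm dx}{\rho(s,x)}\Big)^{-1}\nu(\mathrm ds)
\end{equation}
for a dense set of pairs $a<b$. This one condition replaces all four above.

The idea of testing with capacities has precedents. Dal Maso \cite{DM} characterizes the $\Gamma$-convergence of relaxed Dirichlet problems in this way; there the principal part is fixed and the potential varies. That capacities determine a symmetric Markov process is the subject of \cite{GHR,Fit}. If $S$ is a point, \eqref{eq:harm} is the familiar convergence of scale functions. The reciprocal-density conditions of \cite{K1,K2} are its closest precursors.

\subsection{Interface models with non-convex interaction}

Consider heights $\varphi_1,\dots,\varphi_N$, with $\varphi_0=0$, whose density is proportional to
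\begin{equation}\label{eq:gibbs}
\exp\Big(-\sum_{k=1}^NV(\varphi_k-\varphi_{k-1})-\frac1N\sum_{k=1}^Nf(N^{-1/2}\varphi_k)\Big).
\end{equation}
Let $e^{-V}$ be a probability density with mean zero and variance one. The question is whether the Langevin dynamics, rescaled diffusively, converge to the stochastic heat equation perturbed by $f$. Convex potentials fall under \cite{ASZ}. Gaussian models with $f$ of bounded variation are treated in \cite{BZ,GW1,GW2}. For smooth interactions under growth assumptions, fluctuation theorems come from the Boltzmann--Gibbs principle \cite{Zhu,CY}.

We prove Mosco convergence for every bounded Borel function $f$, provided $e^V$ is locally integrable on the interior of the convex hull of the support of $e^{-V}$. For $f=0$ this condition is also necessary. The same holds for the $(2+1)$-dimensional membrane with energy $\sum_xV(\Delta\varphi(x))$, whose Gaussian limit is the two-dimensional example of \cite{GW1}. The proof bounds conductances from below by flows built from Stein kernels \cite{Ste}. Integration by parts along approximating vector fields is an established route to the lower Mosco bound; see \cite{K2,AvR}.

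\subsection{Outline}

Section \ref{sec:cond} studies condensers for one fixed measure. Section \ref{sec:main} contains the characterizations, and Section \ref{sec:appl} turns to Fr\'echet spaces and interfaces. The central results are the following.
\begin{itemize}
\item Theorem \ref{thm:main}: for a closable limit, Mosco convergence is equivalent to convergence of conductances. This covers the settings of both \cite[Theorem 3.11]{GW1} and \cite[Theorem 4.2]{GW1}.
\item Theorem \ref{thm:cap}: for an arbitrary limit, it is equivalent to convergence of capacities.
\item Theorem \ref{thm:one}: on $S\times\R$ it is equivalent to \eqref{eq:harm}.
\item Theorem \ref{thm:slab}: under the domain identity of \cite{GW1}, condition \eqref{eq:harm} in each coordinate direction is sufficient. If $\mu$ also has square-integrable logarithmic derivatives, convergence for coordinate slabs is necessary and sufficient.
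\item Theorem \ref{thm:int}: the scaling limit of the interface models, with the exact condition on $V$.
\end{itemize}
For $d\ge2$ the necessary and sufficient conditions are variational rather than closed formulas in the densities. Remark \ref{rem:sector} shows that coordinate slabs do not suffice in general. We leave open whether slabs of all directions do.

\section{Condensers}\label{sec:cond}

\subsection{Conductances and currents}

Let $E$ be a Polish space and $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ a non-trivial separable real Hilbert space. We fix a set $\C\subseteq C_b(E)$ of \textbf{test functions} and a map $\nabla:\C\to C_b(E;H)$ with three properties.
\begin{itemize}
\item $\C$ separates the points of $E$.
\item For $\phi=(\phi_1,\dots,\phi_m)\in\C^m$ and $F\in C^\infty(\R^m)$ we have $F(\phi)\in\C$ and $\nabla F(\phi)=\sum_i\partial_iF(\phi)\nabla\phi_i$.
\item There are $\chi_1,\chi_2,\ldots\in\C$ whose gradients span a dense subspace of $H$ at each point.
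\end{itemize}
Thus $\C$ is a unital algebra which generates the Borel $\sigma$-algebra. It is dense in $L^2(\mu)$ for every Borel probability $\mu$. The two settings of \cite{GW1} are the main examples.
\begin{itemize}
\item[(S)] $E=S\times\R^d$ with $S$ Polish, $H=\R^d$, $\nabla=\nabla_x$, and $\C$ consists of all $\phi\in C_b(E)$ with $\nabla_x\phi\in C_b(E;\R^d)$.
\item[(F)] $E$ is a separable Fr\'echet space, $H\subseteq E$ is continuously and densely embedded, so that $E'\subseteq H$, and $\C$ consists of the functions $F(l_1,\dots,l_m)$ with $l_i\in E'$ and $F\in C_b^\infty(\R^m)$.
\end{itemize}

We write $\|\cdot\|_\mu$ and $(\cdot,\cdot)_\mu$ for norm and inner product in both $L^2(\mu)$ and $L^2(\mu;H)$. Let $\HH_\mu$ be the closure of $\{(\phi,\nabla\phi)\mid\phi\in\C\}$ in $L^2(\mu)\times L^2(\mu;H)$. The gradient form of $\mu$ is
\[
\E_\mu(u):=\min\{\|\xi\|_\mu^2\mid(u,\xi)\in\HH_\mu\},\qquad\min\emptyset:=\infty .
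\]
It is the lower semicontinuous envelope of $\phi\mapsto\|\nabla\phi\|_\mu^2$ on $L^2(\mu)$. Being convex, it is also weakly lower semicontinuous. We call $\mu$ \textbf{closable} if $\HH_\mu$ is the graph of an operator. That operator is again denoted by $\nabla$, and its domain $\D$ is a Hilbert space in the graph norm.

\begin{rem}
In (S), under Hamza's condition, $\E_\mu$ is the form used in \cite{GW1}. Indeed, $\C$ lies between the two cores used there, namely $C_b(S)\otimes C_c^1(\R^d)$ and the bounded finite-energy functions which are Lipschitz in $x$. These have the same closure. To see this, restrict to those $s$ where the Lipschitz constant is bounded, cut off and mollify in $x$, pass to Riemann sums, and approximate the coefficients by continuous functions of $s$.

In (F) with $E=H$, suppose that $\mu$ lives on a finite-dimensional subspace. Composing test functions with the orthogonal projection shows that $\E_\mu$ is the gradient form of that subspace.
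\end{rem}

A \textbf{level function} is a function $\ell:E\to\R$ with $\arctan\ell\in\C$. Examples are the test functions, the coordinates in (S) and the elements of $E'$ in (F). For $a<b$ put
\begin{align*}
K(\ell;a,b)&:=\{v\in\C\mid v\le0\text{ on }\{\ell\le a\},\ v\ge1\text{ on }\{\ell\ge b\}\},\\
c_\mu(\ell;a,b)&:=\inf\{\|\nabla v\|_\mu^2\mid v\in K(\ell;a,b)\}.
\end{align*}
We call $c_\mu(\ell;a,b)$ the \textbf{conductance} of the condenser with plates $\{\ell\le a\}$ and $\{\ell\ge b\}$. It increases with $a$ and decreases with $b$. An element of $K(\ell;a,b)$ is \textbf{normalized} if its values lie in $[0,1]$. Normalized elements suffice in the infimum, since we may compose with a smooth cut-off whose Lipschitz constant is close to one.

The set $K(\ell;a,b)$ is convex. By the parallelogram law, the gradients of all minimizing sequences therefore converge to one element $j\in L^2(\mu;H)$, the \textbf{current}. Minimality gives $(j,\nabla y)_\mu=0$ for every $y\in\C$ which vanishes on both plates.

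\subsection{One-dimensional fibres and thin slabs}

In the next two lemmas $E=S\times\R$. Let $\nu$ be the marginal of $\mu$ on $S$, and let $\rho$ be the density of the absolutely continuous part of $\mu$ with respect to $\nu\otimes\mathrm dx$. With $1/0=\infty$ and $1/\infty=0$ set
\[
C(s;a,b):=\Big(\int_a^b\frac{\mathrm dx}{\rho(s,x)}\Big)^{-1}.
\]
Let $R_s$ be the open set of points near which $1/\rho(s,\cdot)$ is integrable. Hamza's condition says that $\mu\ll\nu\otimes\mathrm dx$ and $\mu(\{(s,x)\mid x\in R_s\})=1$. It implies closability \cite{AR}.

\begin{lem}\label{lem:formula}
We have $c_\mu(x;a,b)=\int_SC(s;a,b)\,\nu(\mathrm ds)$. If $\mu\ll\nu\otimes\mathrm dx$, the current is $j=\one_{(a,b)}(x)\,C(s;a,b)/\rho(s,x)$.
\end{lem}

\begin{proof}
Write $C(s)=C(s;a,b)$ and $c=\int C\de\nu$. For $v\in K(x;a,b)$ we have $\int_a^b\partial_xv\de x\ge1$. The Cauchy--Schwarz inequality gives $\int_a^b|\partial_xv|^2\rho\de x\ge C(s)$, so $c_\mu(x;a,b)\ge c$.

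For the converse let $C_\eps$ be defined like $C$, with $\rho+\eps$ in place of $\rho$. It is bounded, because $\int\rho\de x\le1$. Choose a Borel set $A\subseteq S\times(a,b)$ of full $\nu\otimes\mathrm dx$-measure which is null for the singular part of $\mu$, and put $g=\one_AC_\eps/(\rho+\eps)$. With $\sigma=\mu+\eps\,\nu\otimes\mathrm dx$ on $S\times(a,b)$ we have
\[
\int g(s,x)\de x=1\quad\nu\text{-a.e.},\qquad\int g^2\de\sigma=\int C_\eps\de\nu .
\]
Approximate $g$ in $L^2(\sigma)$ by functions $g_n\in C_b(E)$ which vanish outside $S\times(a,b)$. Then $G_n(s)=\int g_n(s,x)\de x$ tends to $1$ in $L^2(\nu)$. Fix $\theta\in C_c((a,b))$ with integral one. The primitives in $x$ of $g_n+(1-G_n)\theta$ belong to $K(x;a,b)$, and their energies tend to $\|g\|_\mu^2\le\int C_\eps\de\nu$. Now let $\eps\downarrow0$.

Finally, the stated function $j$ satisfies $\|j\|_\mu^2=c$ and $(j,\partial_xv)_\mu\ge c$ for $v\in K(x;a,b)$. Hence $\|\partial_xv-j\|_\mu^2\le\|\partial_xv\|_\mu^2-c$, which identifies the current.
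\end{proof}

The next lemma is a version of the well-known fact that weak and strong Sobolev spaces agree in dimension one.

\begin{lem}\label{lem:HW}
Let $\mu\ll\nu\otimes\mathrm dx$, $u\in L^\infty(\mu)$ and $\xi\in L^2(\mu)$. Suppose that for $\nu$-a.e.\ $s$ the function $u(s,\cdot)$ belongs to $W^{1,1}_{\rm loc}(R_s)$ and has derivative $\xi(s,\cdot)$. Then $(u,\xi)\in\HH_\mu$.
\end{lem}

\begin{proof}
Let $(f,g)$ be orthogonal to $\HH_\mu$. Testing with products $k(s)\theta(x)$ shows that for $\nu$-a.e.\ $s$ the function $J=(g\rho)(s,\cdot)$ lies in $W^{1,1}(\R)$ and $J'=f\rho$. We take its continuous version, which vanishes at $\pm\infty$.

On $\{J\ne0\}$ the function $1/\rho=g^2\rho/J^2$ is locally integrable, so $\{J\neq0\}\subseteq R_s$. On each component of this set, $uJ$ is locally absolutely continuous and tends to zero at both ends. Its derivative $(\xi g+uf)\rho$ is integrable and therefore has integral zero. On $\{J=0\}$ both $g\rho$ and $f\rho=J'$ vanish almost everywhere. Summing over the components and integrating in $s$, we find that $(u,\xi)$ is orthogonal to $(f,g)$.
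\end{proof}

Now consider (F). Let $l\in E'$, write $\eta$ for the corresponding vector in $H$, and assume $|\eta|=1$. We say that $\mu$ has the \textbf{logarithmic derivative} $\beta\in L^2(\mu)$ along $\eta$ if
\begin{equation}\label{eq:ibp}
\int\partial_\eta\psi\de\mu=-\int\beta\psi\de\mu,\qquad\psi\in\C .
\end{equation}
In that case the current through a thin slab is almost parallel to $\eta$.

\begin{lem}\label{lem:thin}
Assume \eqref{eq:ibp}. Let $U=\{a<l<b\}$ and $r=b-a$, and let $j$ be the current of $(l;a,b)$. Then $\Theta:=rj-\one_U\eta$ satisfies $\|\Theta\|_\mu\le2r\|\one_U\beta\|_\mu$.
\end{lem}

\begin{proof}
Let $(v_n)$ be a normalized minimizing sequence. Let $g_n\in K(l;a,b)$ be normalized functions of $l$ with $\nabla g_n\to\one_U\eta/r$ boundedly and pointwise. The functions $y_n=r(v_n-g_n)$ and their gradients vanish outside $U$. Moreover $|y_n|\le r$ and $\nabla y_n\to\Theta$ in $L^2(\mu;H)$. Put $B=\|\one_U\beta\|_\mu$. Since $(j,\nabla y_n)_\mu=0$,
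\[
\|\Theta\|_\mu^2=-\lim_n\int\partial_\eta y_n\de\mu=\lim_n\int\beta y_n\de\mu\le B\limsup_n\|y_n\|_\mu .
\]
Apply \eqref{eq:ibp} to $(l-m)y_n^2$ with $m=(a+b)/2$. This gives
\[
\|y_n\|_\mu^2=-\int(l-m)(2y_n\partial_\eta y_n+\beta y_n^2)\de\mu\le\|y_n\|_\mu\big(r\|\nabla y_n\|_\mu+\tfrac12r^2B\big).
\]
Hence $\|\Theta\|_\mu^2\le rB\|\Theta\|_\mu+\frac12r^2B^2$, and the claim follows.
\end{proof}

\section{Preliminaries and main results}\label{sec:main}

\subsection{Terminology and limit pairs}

Throughout this section $\mu_N\to\mu$ weakly. We abbreviate $\E^N=\E_{\mu_N}$, $\E=\E_\mu$, $c_N=c_{\mu_N}$ and $\|\cdot\|_N=\|\cdot\|_{\mu_N}$.

A sequence $u_N\in L^2(\mu_N)$ converges \textbf{weakly} to $u\in L^2(\mu)$, written $u_N\rightharpoonup u$, if $\sup_N\|u_N\|_N<\infty$ and $\int u_N\psi\de\mu_N\to\int u\psi\de\mu$ for all $\psi\in C_b(E)$. It converges \textbf{strongly} if in addition $\|u_N\|_N\to\|u\|_\mu$. These are the notions of \cite{KS}. We use them also for $H$-valued functions, tested against $C_b(E;H)$, and along subsequences. A diagonal argument and the Riesz theorem show that bounded sequences have weakly convergent subsequences and that the norm is weakly lower semicontinuous.

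The forms $\E^N$ converge to $\E$ \textbf{in the sense of Mosco} if the following two conditions hold.
\begin{itemize}
\item[(M1)] If $u_N\rightharpoonup u$, then $\E(u)\le\liminf_N\E^N(u_N)$.
\item[(M2)] Each $u\in L^2(\mu)$ is the strong limit of a sequence with $\limsup_N\E^N(u_N)\le\E(u)$.
\end{itemize}
Condition (M1) passes to subsequences, since the missing terms can be filled in.

We call $(u,\xi)$ a \textbf{limit pair} if there are uniformly bounded $w_N\in\C$ such that $w_N\rightharpoonup u$ and $\nabla w_N\rightharpoonup\xi$ along a subsequence. For $\psi\in\C$ the sequence $(\psi w_N)$ then generates the limit pair $(\psi u,\xi_\psi)$, where
\[
\xi_\psi:=\psi\xi+u\nabla\psi .
\]
We may also add a fixed test function to $w_N$. In particular we can always arrange $0\le w_N\le1$ by an affine change.

\begin{lem}\label{lem:red}
Condition (M2) always holds. Condition (M1) holds if every limit pair satisfies $\E(u)\le\|\xi\|_\mu^2$.
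\end{lem}

\begin{proof}
Given $u$, choose $\phi_n\in\C$ with $\phi_n\to u$ in $L^2(\mu)$ and $\|\nabla\phi_n\|_\mu^2\to\E(u)$. For fixed $n$ we have $\phi_n\to\phi_n$ strongly and $\|\nabla\phi_n\|_N\to\|\nabla\phi_n\|_\mu$. So $u_N=\phi_{n(N)}$ satisfies (M2) if $n(N)\to\infty$ slowly enough.

Let $u_N\rightharpoonup u$, and pass to a subsequence with $\E^N(u_N)\to L<\infty$. By the definition of $\E^N$ we may assume $u_N\in\C$ and $\|\nabla u_N\|_N^2\to L$. Let $\theta_M$ be smooth and bounded, with $0\le\theta_M'\le1$ and $\theta_M(t)=t$ for $|t|\le M$. A subsequence of $(\theta_M(u_N))_N$ generates a limit pair $(u^M,\xi^M)$, so $\E(u^M)\le L$. With $A=\sup_N\|u_N\|_N$ we have $\|u^M\|_\mu\le A$ and
\[
|(u^M-u,\psi)_\mu|\le\|\psi\|_\infty A^2/M,\qquad\psi\in C_b(E).
\]
Hence $u^M\to u$ weakly in $L^2(\mu)$, and $\E(u)\le L$.
\end{proof}

The conductance is an infimum of weakly continuous functions of the measure. Therefore
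\begin{equation}\label{eq:usc}
\limsup_Nc_N(\ell;a,b)\le c_\mu(\ell;a,b).
\end{equation}
A pair $a<b$ is \textbf{regular} for $\ell$ if $c_N(\ell;a,b)\to c_\mu(\ell;a,b)$. We say that \textbf{the conductances of $\ell$ converge} if the regular pairs are dense in $\{(a,b)\mid a<b\}$. As in the portmanteau theorem, some pairs have to be excepted.

\begin{lem}\label{lem:nec}
The conductances of $\ell$ converge if and only if
\begin{equation}\label{eq:inner}
\liminf_Nc_N(\ell;a',b')\ge c_\mu(\ell;a,b)\qquad\text{whenever }a<a'<b'<b .
\end{equation}
Condition (M1) implies \eqref{eq:inner} for every level function.
\end{lem}

\begin{proof}
If the regular pairs are dense, choose one in $(a,a')\times(b',b)$ and use monotonicity to get \eqref{eq:inner}. Conversely, by \eqref{eq:usc} and \eqref{eq:inner}, the pair $(a-t,b+t)$ is regular at each continuity point of the monotone function $t\mapsto c_\mu(\ell;a-t,b+t)$.

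Assume (M1). Replacing $\ell$ by $\arctan\ell$ we may assume $\ell\in\C$. Let $L$ be the left-hand side of \eqref{eq:inner}. Along a subsequence there are normalized $w_N\in K(\ell;a',b')$ with $\|\nabla w_N\|_N^2\to L$ and $w_N\rightharpoonup u$. Then $\E(u)\le L$. Moreover $u=0$ a.e.\ on $\{\ell<a'\}$ and $u=1$ a.e.\ on $\{\ell>b'\}$.

Take $u_n\in\C$ with $u_n\to u$ in $L^2(\mu)$ and $\|\nabla u_n\|_\mu^2\to\E(u)$. Let $g$ and $\theta$ be smooth $[0,1]$-valued functions of $\ell$. We require $g\in K(\ell;a',b')$, $\theta=1$ for $\ell\notin(a,b)$, and $\theta=0$ for $\ell$ in a neighbourhood of $[a',b']$. Then $v_n=(1-\theta)u_n+\theta g$ belongs to $K(\ell;a,b)$ and
\[
\nabla v_n=(1-\theta)\nabla u_n+(g-u_n)\nabla\theta .
\]
The last term tends to zero in $L^2(\mu;H)$, because $u=g$ a.e.\ on $\{\nabla\theta\ne0\}$. Hence $c_\mu(\ell;a,b)\le\E(u)\le L$.
\end{proof}

Convergence of a conductance enters the proofs only through the following observation.

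\begin{lem}\label{lem:key}
Let $(a,b)$ be regular for $\ell$, and let $j$ be the current for $\mu$. Suppose that $(w_N)$ generates the limit pair $(u,\xi)$, with $w_N\le0$ on $\{\ell\le a\}$ and $w_N\ge0$ on $\{\ell\ge b\}$. Then $(\xi,j)_\mu\ge0$. In particular, $(\xi,j)_\mu=0$ if all $w_N$ vanish on both plates.
\end{lem}

\begin{proof}
For $v\in K(\ell;a,b)$ and $t>0$ we have $v+tw_N\in K(\ell;a,b)$, so $c_N(\ell;a,b)\le\|\nabla v+t\nabla w_N\|_N^2$. With $M=\sup_N\|\nabla w_N\|_N^2$ the limit $N\to\infty$ gives
\[
\|j\|_\mu^2\le\|\nabla v\|_\mu^2+2t(\nabla v,\xi)_\mu+t^2M .
\]
Let $\nabla v\to j$, divide by $t$ and let $t\downarrow0$.
\end{proof}

\subsection{Characterization by conductances and capacities}

\begin{cond}\label{cond:c}
The conductances of every $\phi\in\C$ converge.
\end{cond}

Let $P$ be the orthogonal projection of $L^2(\mu;H)$ onto the closure of $\nabla\C$. Condition \ref{cond:c} forces $P$ to respect pointwise bounds.

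\begin{lem}\label{lem:comp}
Let $\mu$ be closable and assume Condition \ref{cond:c}. Suppose that $(w_N)$ generates the limit pair $(u,\xi)$ and that $0\le w_N\le\psi$ for some $\psi\in\C$. Then there is $z\in\D$ with $0\le z\le\psi$ and $\nabla z=P\xi$.
\end{lem}

\begin{proof}
We may assume $m_0:=\inf\psi>0$. The general case follows by applying this one to $\psi+\delta$ and taking a weak limit in $\D$ as $\delta\downarrow0$. Put $m_1=\sup\psi$ and $Z=\{z\in\D\mid0\le z\le\psi\}$. By weak compactness some $z\in Z$ minimizes $\|\xi-\nabla z\|_\mu$, and
\begin{equation}\label{eq:vi}
(\xi-\nabla z,\nabla z'-\nabla z)_\mu\le0,\qquad z'\in Z .
\end{equation}
We show that the constraint is inactive.

Choose $z_n\in\C$ converging to $z$ in $\D$ and almost everywhere. Put $\phi_n=z_n/\psi\in\C$ and $A=2\sup_n\|\nabla\phi_n\|_\mu<\infty$. Fix $0<\eps<1/8$. Choose a regular pair for $\phi_n$ with
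\[
\eps<a_n<2\eps,\qquad1-2\eps<b_n<1-\eps ,
\]
and let $j_n$ be its current. The function $v_n=(\phi_n-a_n)/(b_n-a_n)$ lies in $K(\phi_n;a_n,b_n)$, so $\|j_n\|_\mu\le\|\nabla v_n\|_\mu\le A$. For every $N$ the function
\[
z_n-w_N+2\eps m_1(2v_n-1)
\]
is non-positive on $\{\phi_n\le a_n\}$ and non-negative on $\{\phi_n\ge b_n\}$. Lemma \ref{lem:key} yields
\begin{equation}\label{eq:small}
(\xi-\nabla z_n,j_n)_\mu\le4\eps m_1A^2 .
\end{equation}

Pick normalized $h_n\in K(\phi_n;a_n,b_n)$ with $\|\nabla h_n-j_n\|_\mu\to0$, and let $h$ be a weak accumulation point of $(h_n)$ in $\D$. Then $0\le h\le1$. Since $\phi_n\to z/\psi$ almost everywhere, $h=0$ a.e.\ on $\{z<\eps\psi\}$ and $h=1$ a.e.\ on $\{z>(1-\eps)\psi\}$. Consequently $z+\eps m_0(v-h)\in Z$ for every $v\in\C$ with $0\le v\le1$. Now \eqref{eq:vi} and \eqref{eq:small} give
\[
(\xi-\nabla z,\nabla v)_\mu\le(\xi-\nabla z,\nabla h)_\mu\le4\eps m_1A^2 .
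\]
Let $\eps\downarrow0$, and apply the result also to $1-v$. Thus $\xi-\nabla z$ is orthogonal to $\nabla\C$. As $\nabla z$ lies in the closure of $\nabla\C$, it equals $P\xi$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mu_N\to\mu$ weakly and let $\mu$ be closable. The following are equivalent.
\begin{itemize}
\item[(i)] $\E^N$ converges to $\E$ in the sense of Mosco.
\item[(ii)] Condition \ref{cond:c} holds.
\item[(iii)] Every limit pair satisfies $u\in\D$ and $\xi=\nabla u$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{lem:nec} shows that (i) implies (ii), and Lemma \ref{lem:red} that (iii) implies (i). Assume (ii), and let $(u,\xi)$ be generated by a sequence with $0\le w_N\le1$.

We first find one function $z\in\D$ such that
\begin{equation}\label{eq:module}
\nabla(\psi z)=P\xi_\psi\qquad\text{for all }\psi\in\C .
\end{equation}
For $\psi\in\C$ the set
\[
Z_\psi=\{z\in\D\mid0\le z\le1,\ \nabla z=P\xi,\ \nabla(\psi z)=P\xi_\psi\}
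\]
is weakly compact in $\D$. So it suffices to show that finitely many sets $Z_{\psi_1},\dots,Z_{\psi_m}$ have a common point.

Let $\delta>0$. Compose $(\psi_1,\dots,\psi_m)$ with a fine smooth partition of unity on $\R^m$. We obtain finitely many $\theta_k\in\C$ and numbers $t_{ik}$ with
\[
\theta_k\ge0,\qquad\sum_k\theta_k=1,\qquad|\psi_i-t_{ik}|\le\delta\ \text{ on }\{\theta_k>0\}.
\]
The remainders $r_i=\psi_i-\sum_kt_{ik}\theta_k$ satisfy $|r_i|\le\delta$. Apply Lemma \ref{lem:comp} to the sequences $(\theta_kw_N)$ and $(r_iw_N+\delta)$. It provides $z_k,y_i\in\D$ with
\[
0\le z_k\le\theta_k,\quad\nabla z_k=P\xi_{\theta_k},\qquad|y_i|\le\delta,\quad\nabla y_i=P\xi_{r_i}.
\]
Put $z^\delta=\sum_kz_k$ and $z_i^\delta=y_i+\sum_kt_{ik}z_k$. Since $\xi_\psi$ is linear in $\psi$,
\[
0\le z^\delta\le1,\qquad\nabla z^\delta=P\xi,\qquad\nabla z_i^\delta=P\xi_{\psi_i},\qquad|z_i^\delta-\psi_iz^\delta|\le2\delta .
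\]
Along a sequence $\delta\downarrow0$ the functions $z^\delta$ converge weakly in $\D$ to some $z$. Then $z_i^\delta\to\psi_iz$ weakly in $L^2(\mu)$. Since $\HH_\mu$ is weakly closed, $z$ lies in every $Z_{\psi_i}$. This proves \eqref{eq:module}.

It remains to identify $z$. Put $y=u-z$ and $\xi'=\xi-\nabla z$. By \eqref{eq:module},
\begin{equation}\label{eq:orth}
\int\langle\psi\xi'+y\nabla\psi,\nabla\chi\rangle\de\mu=0,\qquad\psi,\chi\in\C .
\end{equation}
Use this for the pairs $(\psi,\psi)$ and $(1,\psi^2/2)$ and subtract. We get $\int y|\nabla\psi|^2\de\mu=0$ for all $\psi\in\C$. The identity
\[
|\nabla(\theta\cos\chi)|^2+|\nabla(\theta\sin\chi)|^2-|\nabla\theta|^2=\theta^2|\nabla\chi|^2
\]
then gives $\int y\,\theta^2|\nabla\chi|^2\de\mu=0$ for $\theta,\chi\in\C$. The squares span $\C$, so $y|\nabla\chi_k|^2=0$ a.e.\ for every $k$. At each point some $\nabla\chi_k$ is non-zero, whence $y=0$. Now \eqref{eq:orth} shows $\langle\xi',\nabla\chi_k\rangle=0$ a.e.\ for every $k$, and therefore $\xi'=0$.
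\end{proof}

Closability can be dropped too, if the reference measure is included in the test. For $\phi\in\C$ and $t\in\R$ define the capacity
\[
\Capa_\mu(\phi;t):=\inf\{\|v\|_\mu^2+\|\nabla v\|_\mu^2\mid v\in\C,\ v\ge1\text{ on }\{\phi\ge t\}\}.
\]

\begin{thm}\label{thm:cap}
Let $\mu_N\to\mu$ weakly. Then $\E^N$ converges to $\E$ in the sense of Mosco if and only if, for every $\phi\in\C$,
\[
\Capa_{\mu_N}(\phi;t)\to\Capa_\mu(\phi;t)\qquad\text{for a dense set of }t\in\R .
\]
\end{thm}

\begin{proof}
For necessity, repeat the proof of Lemma \ref{lem:nec} with the upper plate only and $g=1$. The $L^2$-norm is weakly lower semicontinuous, and the functions $v_n$ there converge to $u$ in $L^2(\mu)$. So $\liminf_N\Capa_{\mu_N}(\phi;t')\ge\Capa_\mu(\phi;t)$ for $t'<t$. Together with upper semicontinuity this gives convergence at every continuity point of $\Capa_\mu(\phi;\cdot)$.

For sufficiency, write $[\cdot,\cdot]$ for the inner product of $L^2(\mu)\times L^2(\mu;H)$, $\Pi$ for the orthogonal projection onto $\HH_\mu$, and $\hat v=(v,\nabla v)$. Along a minimizing sequence for $\Capa_\mu(\phi;t)$, the pairs $\hat v$ converge to some $e\in\HH_\mu$. Since the constant $1$ is admissible,
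\[
\mu(\phi\ge t)\le[e,e]\le[\hat1,e].
\]
If the capacities converge at $t$, the proof of Lemma \ref{lem:key} gives $[(u,\xi),e]\ge0$ whenever the generating sequence is non-negative on $\{\phi\ge t\}$.

Let $w_N\ge0$ generate $(u,\xi)$, and put $(z,\xi')=\Pi(u,\xi)$. We claim that $z\ge0$. Take $z_n\in\C$ with $\hat z_n\to(z,\xi')$, and let $\eps>0$. Choose a level $t_n\in(\eps,2\eps)$ at which the capacities of $-z_n$ converge, and let $e_n$ be the corresponding minimizer. As $w_N-z_n-\eps\ge0$ on $\{-z_n\ge t_n\}$,
\[
\eps[e_n,e_n]\le\eps[\hat1,e_n]\le[(u,\xi)-\hat z_n,e_n]=[(z,\xi')-\hat z_n,e_n].
\]
Hence $e_n\to0$ and $\mu(z_n\le-2\eps)\to0$. This proves the claim.

Now let $0\le w_N\le1$. For $\psi\in\C$ with $0\le\psi\le1$, let $z_\psi$ be the first component of $\Pi(\psi u,\xi_\psi)$. The claim, applied to $(\psi w_N)$ and $(\psi-\psi w_N)$, gives $0\le z_\psi\le\psi$. From $\hat1\in\HH_\mu$ we get $\int z_\psi\de\mu=\int\psi u\de\mu$. Since $z=z_\psi+z_{1-\psi}$,
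\[
\Big|\int\psi(z-u)\de\mu\Big|=\Big|\int\big(\psi z_{1-\psi}-(1-\psi)z_\psi\big)\de\mu\Big|\le\int\psi(1-\psi)\de\mu .
\]
Letting $\psi$ approach an arbitrary indicator function, we find $z=u$. As $\Pi$ is a contraction, $\E(u)\le\|\xi'\|_\mu^2\le\|\xi\|_\mu^2$. Lemma \ref{lem:red} concludes the proof.
\end{proof}

Theorem \ref{thm:main} also yields a perturbation result. In contrast to \cite[Lemma 3.12]{GW1}, the weights need not be monotone or Lipschitz.

\begin{lem}\label{lem:pert}
Let $\mu$ be closable and let $\E^N$ converge to $\E$ in the sense of Mosco. Let $g_N$ and $g$ be probability densities for $\mu_N$ and $\mu$, with values in a fixed compact subset of $(0,\infty)$. Suppose that for each $\eps>0$ there is $\psi\in C_b(E)$ with
\[
\|g-\psi\|_\mu\le\eps,\qquad\limsup_N\|g_N-\psi\|_N\le\eps .
\]
Then $g_N\mu_N\to g\mu$ weakly, and the gradient forms converge in the sense of Mosco.
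\end{lem}

\begin{proof}
Replacing $g_N$ and $g$ by $\psi$ up to an error $O(\eps)$ shows two things. First, $g_N\mu_N\to g\mu$ weakly. Second, a weak limit with respect to $(\mu_N)$ is also the weak limit with respect to $(g_N\mu_N)$. The norms are uniformly equivalent, so both sequences of measures have the same limit pairs, and $\HH_{g\mu}=\HH_\mu$. Apply Theorem \ref{thm:main}(iii).
\end{proof}

\subsection{The explicit criterion for superposed forms}

Let $E=S\times\R$, and let $\nu_N,\rho_N$ belong to $\mu_N$ as $\nu,\rho$ belong to $\mu$. The measures $\mu_N$ may have singular parts. By Lemma \ref{lem:formula}, condition \eqref{eq:harm} says that $(a,b)$ is regular for the level function $x$.

\begin{thm}\label{thm:one}
Let $\mu_N\to\mu$ weakly on $S\times\R$, and let $\mu\ll\nu\otimes\mathrm dx$. Then $\E^N$ converges to $\E$ in the sense of Mosco if and only if \eqref{eq:harm} holds for a dense set of pairs $a<b$. In that case every limit pair belongs to $\HH_\mu$.
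\end{thm}

\begin{proof}
Necessity is contained in Lemma \ref{lem:nec}. For the converse let $(w_N)$ generate $(u,\xi)$, and let $(a,b)$ be regular. Take $\psi=k(s)\theta(x)$ with $k\in C_b(S)$ and $\theta\in C_c^1((a,b))$. Then $\psi w_N$ vanishes on both plates, and Lemmas \ref{lem:key} and \ref{lem:formula} give
\[
\int_Sk(s)\,C(s;a,b)\int_a^b\big(\theta\,\xi(s,\cdot)+\theta'\,u(s,\cdot)\big)\de x\ \nu(\mathrm ds)=0 .
\]
So the inner integral vanishes for $\nu$-a.e.\ $s$ with $C(s;a,b)>0$. Let $(a,b)$ and $\theta$ run through countable dense families. Every point of $R_s$ lies in one of these intervals with $C(s;a,b)>0$. Therefore, for $\nu$-a.e.\ $s$, the function $u(s,\cdot)$ belongs to $W^{1,1}_{\rm loc}(R_s)$ and has derivative $\xi(s,\cdot)$. Lemma \ref{lem:HW} gives $(u,\xi)\in\HH_\mu$, and Lemma \ref{lem:red} applies.
\end{proof}

\begin{rem}
The conditions of \cite[Theorem 3.11]{GW1} are not necessary. Let $S$ be a point, $\rho$ the standard normal density and $(x_N)$ an enumeration of the rationals. Multiply $\rho$ by $\eps_N$ on $[x_N,x_N+N^{-2}]$ and normalize to obtain $\rho_N$.

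For $\eps_N=1/N$, condition \eqref{eq:harm} holds, so the forms converge. But the dips enter every interval. Hence the constants $C_r^\kappa$ of \cite[Condition 3.8]{GW1}, which bound local averages of $\kappa\rho_N$ by multiples of $\rho_N$, are unbounded in $N$ for every $r$ and every continuous $\kappa\not\equiv0$. For $\eps_N=N^{-2}$, condition \eqref{eq:harm} fails for every pair. So the forms do not converge, although $\mu_N\to\mu$ in total variation.
\end{rem}

\section{Infinite-dimensional problems and interface models}\label{sec:appl}

\subsection{Lines and slabs in Fr\'echet spaces}

We work in setting (F). Everything in this subsection applies verbatim to the coordinate directions of $S\times\R^d$. Fix an orthonormal basis $(\eta_i)$ of $H$ and functionals $l_i\in E'$ with $l_i(\eta_i)=1$. With $S_i=\ker l_i$, the map $(s,x)\mapsto s+x\eta_i$ identifies $S_i\times\R$ with $E$. Let $\E^{(i)}$ and $\HH^{(i)}$ be the form and the closed subspace which setting (S) assigns to $\mu$ on $S_i\times\R$. The next condition is the one imposed on the limit in \cite[Theorem 4.2(i)]{GW1}.

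\begin{cond}\label{cond:dom}
The measure $\mu$ satisfies Hamza's condition on each $S_i\times\R$. Every $u\in L^2(\mu)$ with $\sum_i\E^{(i)}(u)<\infty$ satisfies $\E(u)<\infty$.
\end{cond}

The first part makes each partial derivative closable, and hence also the gradient.

\begin{thm}\label{thm:slab}
Let $\mu_N\to\mu$ weakly and assume Condition \ref{cond:dom}.
\begin{itemize}
\item[(i)] Suppose that on each $S_i\times\R$ condition \eqref{eq:harm} holds for a dense set of pairs. Then $\E^N$ converges to $\E$ in the sense of Mosco.
\item[(ii)] Suppose that $l_i$ corresponds to $\eta_i$ under $E'\subseteq H$, and that $\mu$ has a logarithmic derivative in $L^2(\mu)$ along each $\eta_i$. Then $\E^N$ converges to $\E$ in the sense of Mosco if and only if the conductances of every $l_i$ converge.
\end{itemize}
\end{thm}

\begin{proof}
Let $(w_N)$ generate $(u,\xi)$, and put $\xi_i=\langle\xi,\eta_i\rangle$. For sufficiency it is enough to prove
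\begin{equation}\label{eq:partial}
(u,\xi_i)\in\HH^{(i)}\qquad\text{for all }i .
\end{equation}
Indeed, Condition \ref{cond:dom} then gives $u\in\D$. Closability of the partial derivatives gives $\nabla u=\xi$, and Lemma \ref{lem:red} applies. In case (i), $(u,\xi_i)$ is a limit pair on $S_i\times\R$, so \eqref{eq:partial} follows from Theorem \ref{thm:one}.

In case (ii), necessity follows from Lemma \ref{lem:nec}. For sufficiency fix $i$, write $l=l_i$ and $\eta=\eta_i$, and let $\beta$ be the logarithmic derivative. Choose $\theta\in C_c^\infty((-1,1))$ whose integer translates sum to one. For $\delta>0$ and $k\in\mathbb Z$ put $\theta_k=\theta(l/\delta-k)$, and choose regular pairs with
\[
(k-2)\delta<a_k<(k-1)\delta,\qquad(k+1)\delta<b_k<(k+2)\delta .
\]
Let $U_k,r_k,j_k,\Theta_k$ be the corresponding objects of Lemma \ref{lem:thin}. Each point lies in at most four slabs $U_k$, so $\sum_k\|\Theta_k\|_\mu^2=O(\delta^2)$. Since $\sum_k\theta_k=1$ and $\sum_k\nabla\theta_k=0$, we have
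\begin{align*}
X_\delta&:=\sum_k\theta_kr_kj_k=\eta+\sum_k\theta_k\Theta_k,\\
D_\delta&:=\sum_k\langle\nabla\theta_k,r_kj_k\rangle=\sum_k\langle\nabla\theta_k,\Theta_k\rangle .
\end{align*}
Hence $X_\delta\to\eta$ in $L^2(\mu;H)$ as $\delta\downarrow0$, while $D_\delta$ stays bounded in $L^2(\mu)$.

Let $\psi\in\C$ vanish for large $|l|$. Apply Lemma \ref{lem:key} to $(\theta_k\psi w_N)$, multiply by $r_k$ and sum over $k$. The result is
\[
(\xi_\psi,X_\delta)_\mu+(u\psi,D_\delta)_\mu=0 .
\]
For the limit pair $(1,0)$ this gives $(\psi,D_\delta)_\mu\to-\int\partial_\eta\psi\de\mu=(\psi,\beta)_\mu$. So $D_\delta\to\beta$ weakly in $L^2(\mu)$. For the general limit pair we conclude that
\begin{equation}\label{eq:weakder}
\int(\psi\xi_i+u\,\partial_\eta\psi+u\psi\beta)\de\mu=0 .
\end{equation}

Test \eqref{eq:ibp} and \eqref{eq:weakder} with products of a function of $s$ and a function of $x$. For almost every $s\in S_i$ we find that $\rho$ and $u\rho$ belong to $W^{1,1}(\R)$, with
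\[
\rho'=\beta\rho,\qquad(u\rho)'=(\xi_i+u\beta)\rho .
\]
Thus $u$ is locally absolutely continuous with derivative $\xi_i$ on the open set where the continuous version of $\rho$ is positive. This set contains $R_s$. Indeed, suppose $\rho(x_0)=0$, and let $M$ be the maximum of $\rho$ between $x_0$ and $x$. The Cauchy--Schwarz inequality gives $M^2\le M|x-x_0|\int\beta^2\rho$, so $1/\rho$ is not integrable near $x_0$. Lemma \ref{lem:HW} now yields \eqref{eq:partial}.
\end{proof}

\begin{rem}\label{rem:sector}
The domain identity cannot be removed from Theorem \ref{thm:slab}(i), and Condition \ref{cond:c} cannot in general be reduced to coordinate slabs. We adapt an idea of Zhikov \cite{Zhi}. Let $A_1,A_2$ be open sectors of radius one in the positive quadrant of $\R^2$ whose closures meet only at the origin. Let $\mu$ have a density proportional to $|x|^{-1}\one_{A_1\cup A_2}$, and let $\mu_N$ be $\mu$ conditioned on $\{|x|>1/N\}$. Hamza's condition holds in both directions.

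Integration along rays gives $\|\phi-\phi(0)\|_\mu\le\|\nabla\phi\|_\mu$ for $\phi\in\C$. Hence $\E(\one_{A_1})>0$. As $\E^N(\one_{A_1})=0$, condition (M1) fails. On the other hand, \eqref{eq:harm} holds in both directions, because only lines within distance $1/N$ of the origin are affected. The conductances of the coordinates converge as well. For $a<0$ they all vanish. For $a>1/N$ they differ from $c_\mu(x_i;a,b)$ only by the normalizing constant.

We do not know whether, for every closable $\mu$ on $\R^d$, it is enough that the conductances of all linear functions converge.
\end{rem}

\subsection{Gaussian limits: the exact condition on the interaction}

Let $\lambda$ be a finite measure on a space $\Omega$ such that $E=H=L^2(\Omega,\lambda)$ is separable. Let $\tilde\mu$ be a centred Gaussian measure on $E$ with injective covariance operator $Q$. We choose an orthonormal basis with $Q\eta_i=q_i\eta_i$ and put $l_i=\langle\eta_i,\cdot\rangle$. Then $\tilde\mu$ has the logarithmic derivative $-l_i/q_i$ along $\eta_i$. It satisfies Condition \ref{cond:dom}; see the proof of \cite[Proposition 4.5]{GW1}. So Theorem \ref{thm:slab}(ii) applies to every sequence converging weakly to $\tilde\mu$.

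\begin{cond}\label{cond:model}
The centred $E$-valued random variables $h_N$ have laws $\tilde\mu_N$ and covariance operators $Q_N$, with $Q_N\to Q$ in operator norm and $\tr Q_N\to\tr Q$. One of the following holds.
\begin{itemize}
\item[(G)] Each $h_N$ is Gaussian.
\item[(P)] $h_N=\sum_{k=1}^{n_N}\zeta_ke_{N,k}$. For each $N$ the vectors $e_{N,k}\in E$ are linearly independent, and $\max_k|e_{N,k}|\to0$. The $\zeta_k$ are independent with a common density $p$ of mean zero and variance one.
\end{itemize}
\end{cond}

In both cases $\tilde\mu_N\to\tilde\mu$ weakly. Tightness follows from the convergence of the traces, and in case (P) the limit is identified by Lindeberg's theorem. Conversely, every sequence of centred Gaussian measures converging weakly to $\tilde\mu$ satisfies the condition \cite[Section 3.8]{Bog}.

In case (P) let $I$ be the interior of the convex hull of the support of $p$. The decisive property is
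\begin{equation}\label{eq:p}
1/p\in L^1_{\rm loc}(I).
\end{equation}
Below, $\|\cdot\|_2$ is the $L^2$-norm of a random variable. We write $C_b^1(E)$ for the bounded Fr\'echet differentiable functions with bounded continuous gradient.

\begin{lem}\label{lem:flow}
Assume Condition \ref{cond:model}, with \eqref{eq:p} in case (P). For each $i$ and $\eps>0$ there are square-integrable random variables $X_N\in E$ and $D_N\in\R$ such that
\begin{gather}
\ex\langle\nabla\Phi(h_N),X_N\rangle=\ex[\Phi(h_N)D_N],\qquad\Phi\in C_b^1(E),\label{eq:stein}\\
\limsup_N\big(\|X_N-q_i\eta_i\|_2+\|D_N-l_i(h_N)\|_2\big)\le\eps .\notag
\end{gather}
\end{lem}

\begin{proof}
In case (G) take $X_N=Q_N\eta_i$ and $D_N=l_i(h_N)$, and use Gaussian integration by parts.

In case (P) let $\delta>0$. Choose a bounded function $g$ with compact support in $I$ such that $\ex g(\zeta_1)=0$ and $\|g(\zeta_1)-\zeta_1\|_2\le\delta$. The function $\kappa(x)=\int_x^\infty gp$ is bounded and has compact support in $I$. By \eqref{eq:p}, $\tau=\kappa/p$ satisfies $\ex\tau(\zeta_1)^2<\infty$. Integration by parts gives
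\[
\ex[\tau(\zeta_1)F'(\zeta_1)]=\ex[g(\zeta_1)F(\zeta_1)],\qquad F\in C^1(\R).
\]
In particular $m:=\ex\tau(\zeta_1)$ satisfies $|m-1|\le\delta$. With $a_k=l_i(e_{N,k})$ put
\[
X_N=\sum_ka_k\tau(\zeta_k)e_{N,k},\qquad D_N=\sum_ka_kg(\zeta_k).
\]
Then \eqref{eq:stein} holds term by term. We have $\sum_ka_k^2\to q_i$ and $\ex X_N=mQ_N\eta_i$. By independence,
\begin{align*}
\|X_N-\ex X_N\|_2^2&\le\ex\tau(\zeta_1)^2\,\max_k|e_{N,k}|^2\sum_ka_k^2\longrightarrow0,\\
\|D_N-l_i(h_N)\|_2^2&\le\delta^2\sum_ka_k^2 .
\end{align*}
It remains to choose $\delta$ small.
\end{proof}

For a bounded Borel function $f:\R\to\R$ put $W_f(h)=\int_\Omega f(h)\de\lambda$. This is a bounded Borel function on $E$. It is continuous if $f$ is.

\begin{thm}\label{thm:int}
Assume Condition \ref{cond:model}.
\begin{itemize}
\item[(i)] In case (P) assume also \eqref{eq:p}. Let $f_N,f$ be uniformly bounded Borel functions with $f_N\to f$ Lebesgue-a.e. Then the probabilities $\mu_N\propto e^{-W_{f_N}}\tilde\mu_N$ converge weakly to $\mu\propto e^{-W_f}\tilde\mu$, and their gradient forms converge in the sense of Mosco.
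\item[(ii)] If \eqref{eq:p} fails in case (P), then $\E_{\tilde\mu_N}$ does not converge to $\E_{\tilde\mu}$ in the sense of Mosco.
\end{itemize}
\end{thm}

\begin{proof}
We begin with (i) for $f_N=f=0$. Fix $i$, drop it from the notation, and let $\gamma$ be the centred normal density with variance $q$. Given $a<b$, choose $\theta\in C_c^\infty(\R)$ with $\theta=1/\gamma$ on $[a,b]$. The function
\[
G(x)=x\theta(x)-q\theta'(x)=-q(\theta\gamma)'(x)/\gamma(x)
\]
vanishes on $[a,b]$, and $\int_b^\infty G\gamma=q$. Let $v\in K(l;a,b)$ be normalized, and apply \eqref{eq:stein} to $\Phi=v\,\theta(l)$. All functions being evaluated at $h_N$, we get
\[
\ex[\theta(l)\langle\nabla v,X_N\rangle]=\ex\big[v\,\big(\theta(l)D_N-\theta'(l)\langle\eta,X_N\rangle\big)\big]=\ex[G(l)\one_{\{l\ge b\}}]+O(\eps)
\]
for large $N$, uniformly in $v$. The last expectation tends to $q$. Since $\nabla v$ vanishes outside the slab, the left-hand side is at most
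\[
\|\nabla v\|_N\big(q\,\|\theta(l)\one_{\{a\le l\le b\}}\|_N+O(\eps)\big).
\]
The norm in the bracket tends to $(\int_a^b1/\gamma)^{1/2}$. Letting $N\to\infty$ and then $\eps\downarrow0$, we obtain
\[
\liminf_Nc_{\tilde\mu_N}(l;a,b)\ge\Big(\int_a^b\frac{\mathrm dx}{\gamma(x)}\Big)^{-1}\ge c_{\tilde\mu}(l;a,b).
\]
The second inequality follows by testing with functions of $l$. By \eqref{eq:usc} all pairs are regular, and Theorem \ref{thm:slab}(ii) gives Mosco convergence.

To include $f_N$, consider the measures $o_N(B)=\ex\,\lambda(\{h_N\in B\})$ on $\R$. Writing $|B|$ for Lebesgue measure, we claim that
\begin{equation}\label{eq:occ}
\lim_{\delta\downarrow0}\ \limsup_N\ \sup_{|B|\le\delta}o_N(B)=0 .
\end{equation}
Let $\varphi\in C_c(\R)$ with $0\le\varphi\le1$, and let $\Psi(x)=\int_{-\infty}^x\varphi$. The function $\Phi(h)=\int\Psi(h)\sgn\eta_i\de\lambda$ belongs to $C_b^1(E)$ and has gradient $\varphi(h)\sgn\eta_i$. So \eqref{eq:stein} gives
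\[
q_i\,\ex\int\varphi(h_N)|\eta_i|\de\lambda\le\lambda(\Omega)^{1/2}\|X_N-q_i\eta_i\|_2+\lambda(\Omega)\|D_N\|_2\int\varphi\de x .
\]
By monotone convergence and outer regularity this extends to $\varphi=\one_B$. As $(D_N)$ is bounded in $L^2$ and $\eps$ in Lemma \ref{lem:flow} is arbitrary, \eqref{eq:occ} holds with $|\eta_i|\lambda$ in place of $\lambda$. The basis is complete, so $\lambda(\{\sum_{i\le n}|\eta_i|<1/n\})\to0$ as $n\to\infty$. This proves \eqref{eq:occ}. The same statement holds for the measure $o$ which belongs to $\tilde\mu$, by case (G) with a constant sequence.

We also have $o_N(\{|x|>R\})\le\tr Q_N/R^2$, and likewise for $o$. Let $M$ bound all $|f_N|$ and $|f|$. By the theorems of Lusin and Egorov there is a continuous $\bar f$ with $|\bar f|\le M$ such that, on $[-R,R]$ minus a set of measure at most $\delta$, we have $\bar f=f$ and $f_N\to f$ uniformly. For large $R$ and small $\delta$, both
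\[
\int|f-\bar f|\de o\qquad\text{and}\qquad\limsup_N\int|f_N-\bar f|\de o_N
\]
are therefore as small as we wish. These quantities bound the distance of $W_f$ from $W_{\bar f}\in C_b(E)$ in $L^1(\tilde\mu)$, and asymptotically that of $W_{f_N}$ in $L^1(\tilde\mu_N)$. All potentials are uniformly bounded. So the normalizing constants converge, and the densities satisfy the hypothesis of Lemma \ref{lem:pert}. This proves (i).

For (ii), let $x_0\in I$ be a point near which $1/p$ is not integrable. By Lemma \ref{lem:formula} and mollification there are $[0,1]$-valued $\theta_n\in C_b^\infty(\R)$ with $\theta_n\to\one_{(x_0,\infty)}$ off $x_0$ and $\int(\theta_n')^2p\to0$. With $a_k=l_1(e_{N,k})$ put
\[
Y_N=\sum_ka_k\big(\one_{\{\zeta_k>x_0\}}-\mathbb P(\zeta_1>x_0)\big),\qquad u_N=\sin Y_N .
\]
By linear independence, each $\zeta_k$ is a continuous linear function of $h_N$. Replacing the indicators by $\theta_n(\zeta_k)$, for fixed $N$, thus gives test functions which tend to $u_N$ and whose energies tend to zero. Hence $\E_{\tilde\mu_N}(u_N)=0$.

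By Lindeberg's theorem, $(Y_N,l_1(h_N))$ converges in law to a centred Gaussian vector $(Y,Z)$ with covariance $c=q_1\ex[\zeta_1\one_{\{\zeta_1>x_0\}}]$. We have $c>0$ because $x_0\in I$. Any weak accumulation point $u$ of $(u_N)$ therefore satisfies
\[
\int u\sin l_1\de\tilde\mu=\ex[\sin Y\sin Z]=e^{-(\ex Y^2+\ex Z^2)/2}\sinh c\ne0 .
\]
So $u$ is not constant, and the Gaussian Poincar\'e inequality gives $\E_{\tilde\mu}(u)>0$. This contradicts (M1).
\end{proof}

\begin{rem}
The models of the introduction satisfy Condition \ref{cond:model}(P) with $p=e^{-V}$.

(i) For \eqref{eq:gibbs} take $\Omega=(0,1)$ and $e_{N,k}=N^{-1/2}\one_{[(k-1)/N,1)}$. Then $h_N$ is the step function with values $N^{-1/2}\varphi_k$. The kernel of $Q_N$ converges uniformly to $\min(s,t)$, so $\tilde\mu$ is the Wiener measure. The form $\E^N$ is that of the Langevin dynamics for \eqref{eq:gibbs}, accelerated by $N^2$.

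(ii) For the membrane take $\Omega=(0,1)^2$. For $x\in\{1,\dots,N-1\}^2$ let $\epsilon_x$ be $N$ times the indicator of $x/N+[0,1/N)^2$. Let $\Delta_N$ be $N^2$ times the discrete Dirichlet Laplacian, acting on the span of these functions, and put $e_{N,x}=\Delta_N^{-1}\epsilon_x$. Then $h_N=\varphi/N$, where $\varphi$ has the energy $\sum_xV(\Delta\varphi(x))$. The normalized eigenfunctions of $-\Delta_N$ are the step versions of $2\sin(\pi ms)\sin(\pi nt)$ for $1\le m,n<N$. The eigenvalues are at least $4(m^2+n^2)$ and converge to $\pi^2(m^2+n^2)$. Hence $\max_x|e_{N,x}|=O(1/N)$. By dominated convergence, $Q_N$ tends in trace norm to the inverse square of the Dirichlet Laplacian.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AR} S.~Albeverio and M.~R\"ockner. Classical Dirichlet forms on topological vector spaces -- closability and a Cameron--Martin formula. \emph{J. Funct. Anal.} 88 (1990), 395--436.

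\bibitem{ASZ} L.~Ambrosio, G.~Savar\'e and L.~Zambotti. Existence and stability for Fokker--Planck equations with log-concave reference measure. \emph{Probab. Theory Related Fields} 145 (2009), 517--564.

\bibitem{AvR} S.~Andres and M.-K.~von Renesse. Particle approximation of the Wasserstein diffusion. \emph{J. Funct. Anal.} 258 (2010), 3879--3905.

\bibitem{Bog} V.~I.~Bogachev. \emph{Gaussian Measures}. Amer. Math. Soc., 1998.

\bibitem{BZ} S.~K.~Bounebache and L.~Zambotti. A skew stochastic heat equation. \emph{J. Theoret. Probab.} 27 (2014), 168--201.

\bibitem{CY} C.-C.~Chang and H.-T.~Yau. Fluctuations of one-dimensional Ginzburg--Landau models in nonequilibrium. \emph{Comm. Math. Phys.} 145 (1992), 209--234.

\bibitem{DM} G.~Dal Maso. $\Gamma$-convergence and $\mu$-capacities. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 14 (1987), 423--464.

\bibitem{Fit} P.~J.~Fitzsimmons. Markov processes with equal capacities. \emph{J. Theoret. Probab.} 12 (1999), 271--292.

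\bibitem{GOS} B.~Gess, F.~Otto and M.~Sauerbrey. Dirichlet form approach to stochastic thin-film equations. arXiv:2610.42086, 2026.

\bibitem{GHR} J.~Glover, W.~Hansen and M.~Rao. Capacities of symmetric Markov processes. In \emph{Seminar on Stochastic Processes, 1987}. Birkh\"auser, 1988.

\bibitem{GW1} M.~Grothaus and S.~Wittmann. Mosco convergence of gradient forms with non-convex interaction potential. \emph{Integral Equations Operator Theory} 96 (2024), article 29.

\bibitem{GW2} M.~Grothaus and S.~Wittmann. Mosco convergence of gradient forms with non-convex potentials II. \emph{Potential Anal.} (2025); arXiv:2408.15437.

\bibitem{K1} A.~V.~Kolesnikov. Convergence of Dirichlet forms with changing speed measures on $\R^d$. \emph{Forum Math.} 17 (2005), 225--259.

\bibitem{K2} A.~V.~Kolesnikov. Mosco convergence of Dirichlet forms in infinite dimensions with changing reference measures. \emph{J. Funct. Anal.} 230 (2006), 382--418.

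\bibitem{KS} K.~Kuwae and T.~Shioya. Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry. \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

\bibitem{Mos} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.} 123 (1994), 368--421.

\bibitem{Pug} O.~V.~Pugachev. On Mosco convergence of diffusion Dirichlet forms. \emph{Theory Probab. Appl.} 53 (2009), 242--255.

\bibitem{Ste} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

\bibitem{Tol} J.~M.~T\"olle. Convergence of non-symmetric forms with changing reference measures. arXiv:2611.00975, 2026.

\bibitem{Zhi} V.~V.~Zhikov. Weighted Sobolev spaces. \emph{Sb. Math.} 189 (1998), 1139--1170.

\bibitem{Zhu} M.~Zhu. Equilibrium fluctuations for one-dimensional Ginzburg--Landau lattice model. \emph{Nagoya Math. J.} 117 (1990), 63--92.

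\end{thebibliography}

\end{document}
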